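\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Aux}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SPAN}{\operatorname{span}}

\begin{document}

\title{Local quantum walks as walks on hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every discrete-time unitary walk which respects a graph, the staggered walk among them, is reproduced exactly by a time-independent walk on a hypergraph made of the edges and vertices of that graph. For a walk of degree $d$ on $n$ vertices, one step costs $O(\min\{\sqrt d,\log n\})$ steps. Our bound in $d$ is optimal up to one step, and our bound in $n$ up to a factor $O(\log\log n)$. This answers a question of Aaronson and Ambainis on local unitaries.
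\end{abstract}

\section{Introduction}

A classical random walk is local when it moves probability only along edges. For a quantum walk, locality has two natural readings. One may ask only that the evolution operator vanish between non-adjacent vertices~\cite{aakv}. One may also ask that it be assembled from independent operations on vertices, edges or cliques. The coined, Szegedy~\cite{szegedy} and staggered~\cite{staggered} models are of the second kind.

Much is known about how models of the second kind relate to each other. Konno, Portugal, Sato and Segawa~\cite{konno} proved that two-step coined walks, Szegedy walks on multigraphs and staggered walks with two tessellations are unitarily equivalent, and they also considered walks on hypergraphs. Sadowski, Pawela, Lewandowska and Kukulski~\cite{splk} defined the hyperwalk model and proved that every staggered walk is an instance of a generalized hyperwalk with no additional basis states. Their hyperwalk changes in time, and its only hyperedge is the whole vertex set, so it keeps no trace of the graph. Their other reductions enlarge the graph.

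Less is known about walks of the first kind. On the line they factor into coins and shifts~\cite{cedzich}. For general graphs, Aaronson and Ambainis~\cite[Sec.~3.1]{aa} named the two readings Z-locality and C-locality, and added a Hamiltonian version, H-locality. They asked whether every Z-local or H-local unitary on $n$ vertices can be approximated by a product of $O(\log n)$ C-local unitaries. The closest result we know of is due to Cook~\cite{cook}. Building on~\cite{childs}, he approximated an $N\times N$ H-local unitary with error $\delta$ by $O(\max\{\sqrt N,1/\sqrt\delta\})$ C-local unitaries.

Here we extend the theorem of~\cite{splk} from staggered walks to all walks of the first kind, with a hyperwalk that is constant in time and stays on the original graph. The price is a slowdown and a polynomial increase in the number of basis states. We prove that in general neither a slowdown nor additional states can be avoided. Table~\ref{tab} collects the bounds. They give a positive answer to both parts of the question in~\cite{aa}, where the walker has a workspace as in that model, and they show that $O(\log n)$ cannot be replaced by $o(\log n/\log\log n)$.

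\begin{table}[h]
\centering
\begin{tabular}{l|cc}
Simulated step & Sufficient & Necessary (worst case)\\ \hline
one tessellation & $1$ & $1$\\
local unitary of degree $d$ & $q(d)\sim\frac\pi2\sqrt d$ & $q(d)-1$\\
local unitary, $n$ vertices & $10\lceil\log_3n\rceil+15$ & $\Omega(\log n/\log\log n)$\\
H-local unitary, error $1/n$ & $O(\log n)$ & $\Omega(\log n/\log\log n)$
\end{tabular}
\caption{Hyperwalk steps per simulated step. The first three simulations are exact. The number $q(d)$ is defined in Eq.~\eqref{eq:q}.}\label{tab}
\end{table}

Section~\ref{sec:graphs} fixes the notation for graphs and hypergraphs. Section~\ref{sec:walks} describes the walks to be simulated, and Section~\ref{sec:model} the hyperwalks that simulate them. The upper and lower bounds are proved in Section~\ref{sec:rel}. Section~\ref{sec:conc} sums up and states what remains open.

\section{Graphs and hypergraphs}\label{sec:graphs}

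Throughout, $G$ is a finite connected simple graph with vertex set $V$ and $n=|V|$. We write $v\sim w$ for adjacent vertices and $\dist$ for the graph distance.

\begin{definition}
A \emph{hypergraph} is a pair $(V,E)$, where $E$ is a finite family of nonempty subsets of $V$, called hyperedges. It \emph{lies on} $G$ if each hyperedge is a clique of $G$, possibly a single vertex.
\end{definition}

Unlike~\cite{splk}, we let a hyperedge occur several times, as edges do in the multigraphs of~\cite{konno}. The copies serve as the internal memory of the walker.

\begin{definition}
A \emph{space over $V$} is a finite-dimensional Hilbert space with an orthogonal decomposition $\XX=\bigoplus_{v\in V}\XX_v$. An operator $A\colon\XX\to\XX'$ between such spaces has blocks $A_{wv}\colon\XX_v\to\XX'_w$. It has \emph{range $h$} if $A_{wv}=0$ whenever $\dist(v,w)>h$, and it is \emph{on-site} if it has range $0$.
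\end{definition}

A state $\psi$ is found at $v$ with probability $\PP(\psi)(v)=\|\psi_v\|^2$. Norms of operators are operator norms, and a contraction is an operator of norm at most one.

\section{Walks}\label{sec:walks}

\subsection{The local walk}

\begin{definition}
A \emph{local walk} on $G$ is a sequence $U_1,\dots,U_k$ of unitaries of range $1$ on a space $\XX$ over $V$, applied cyclically, so that $U_{t+k}=U_t$. Its \emph{degree} is the largest number of nonzero blocks in a block row of any $U_t$. The walk is \emph{coinless} if every $\XX_v$ has dimension one.
\end{definition}

The degree exceeds the maximum degree of $G$ by at most one. Unitaries of range $1$ are the \emph{Z-local} unitaries of~\cite{aa}. A unitary is \emph{C-local} if it is block diagonal for a partition of the basis states in which each part belongs to one vertex or to two adjacent vertices.

\subsection{The staggered walk}

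A tessellation is a partition of $V$ into cliques, called polygons. A staggered walk is a coinless local walk in which each $U_t$ is block diagonal for some tessellation. As in the theorem of~\cite{splk}, the blocks are arbitrary unitaries and each $U_t$ counts as one step.

\subsection{The continuous-time walk}

A continuous-time walk is generated by a Hermitian operator $A$ of range $1$. If $\|A\|\le\pi$, then $e^{iA}$ is called \emph{H-local}~\cite{aa}. It may connect vertices at any distance, so we simulate it only approximately.

\section{Hyperwalk model}\label{sec:model}

\begin{definition}[\cite{splk}]
For a hypergraph $(V,E)$ let $\YY=\SPAN\{\ket{v,e}:v\in e\in E\}$, with $\ket{v,e}\in\YY_v$. A \emph{coin} is an on-site unitary $U^V$. A \emph{shift} is a unitary $U^E$ which preserves $\SPAN\{\ket{v,e}:v\in e\}$ for each $e$. A \emph{hyperwalk} repeats a fixed step $W=U^EU^V$. In a \emph{generalized} hyperwalk the coin and the shift may depend on time.
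\end{definition}

\begin{example}\label{ex:polygons}
Given a staggered walk, take the polygons of its $k$ tessellations as hyperedges. Each vertex lies in one polygon of each tessellation, so $\YY=\C^V\otimes\C^k$. With indices modulo $k$, put
\[
U^V=\1\otimes\sum_t\ket{t+1}\bra t,\qquad U^E=\sum_tU_t\otimes\ket t\bra t.
\]
A counter of this kind appears in the reduction from staggered to generalized coined walks in~\cite{splk}.
\end{example}

\begin{example}\label{ex:flip}
Let $\RR$ be a finite-dimensional register, and take $\dim\RR$ copies of each edge and each vertex of $G$ as hyperedges. The resulting space is
\[
\YY_\RR=\SPAN\{\ket{v,w}:w=v\text{ or }w\sim v\}\otimes\RR,
\]
where $\ket{v,w}\otimes\xi$ is located at $v$. The map $S(\ket{v,w}\otimes\xi)=\ket{w,v}\otimes\xi$ is a shift, and $S^\dagger=S$. We call a hyperwalk with this shift a \emph{flip-flop hyperwalk}. It is a coined walk on $G$ with loops and parallel edges.
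\end{example}

Our general upper bounds use only Example~\ref{ex:flip}. The lower bounds hold for every hypergraph lying on $G$.

\section{Relations between models}\label{sec:rel}

As in~\cite{splk}, we compare walks through their distributions on vertices. We drop the bound on the number of basis states imposed there. In exchange, the hypergraph must lie on $G$, the hyperwalk must be constant in time, and the initial state must be encoded linearly.

\begin{definition}\label{def:instance}
A local walk on $G$ is a \emph{local instance of a hyperwalk with slowdown $T$} if there are a hyperwalk $W$ on a hypergraph lying on $G$ and an isometry $J\colon\XX\to\YY$ such that
\begin{equation}\label{eq:instance}
\PP(W^{Tt}J\psi)(v)=\PP(U_t\cdots U_1\psi)(v)
\end{equation}
for all states $\psi$, all $t\ge0$ and all $v\in V$.
\end{definition}

The lower bounds apply to a more permissive notion.

\begin{definition}\label{def:implement}
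A unitary $U$ on $\XX$ is \emph{implemented in $T$ steps with error $\varepsilon$} if
\[
\|W_T\cdots W_1J-J'U\|\le\varepsilon
\]
for some steps $W_1,\dots,W_T$ of a generalized hyperwalk on a hypergraph lying on $G$ and some on-site isometries $J,J'\colon\XX\to\YY$.
\end{definition}

A local instance with slowdown $T$ implements $U_1$ in $T$ steps with error zero. Indeed, Eq.~\eqref{eq:instance} for $t=0$ shows that $J$ maps $\XX_v$ into $\YY_v$, and for $t=1$ it shows the same for $J'=W^TJU_1^\dagger$.

The staggered case is simple, and it already shows that additional basis states are needed.

\begin{proposition}\label{prop:staggered}
A staggered walk with $k$ tessellations is a local instance of a hyperwalk with slowdown $1$ and $kn$ basis states. For every $k$ there is such a walk for which slowdown $1$ requires $kn$ basis states.
\end{proposition}

\begin{proof}
In Example~\ref{ex:polygons} we have $W^t(\psi\otimes\ket0)=U_t\cdots U_1\psi\otimes\ket t$, which proves the first claim. For the second, split the edges of a $k$-regular bipartite graph into $k$ perfect matchings, and let $U_t$ swap the ends of each edge of the $t$-th matching. For every edge, some initial state crosses it with certainty in some step. By Eq.~\eqref{eq:instance} a hyperedge contains both of its ends. There are no triangles, so each of the $kn/2$ edges is itself a hyperedge and contributes two basis states.
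\end{proof}

\subsection{Every local walk is a hyperwalk}

We first obtain a multiple of the desired unitary with coins that may lose amplitude, and then remove the loss. Call an operator $M$ between spaces over $V$ \emph{$T$-realizable} if
\begin{equation}\label{eq:real}
M=K_TSK_{T-1}\cdots K_1SK_0,
\end{equation}
where $S$ acts on some $\YY_\RR$ and all $K_t$ are on-site contractions. The register can always be enlarged, since for $\RR\subset\RR'$ the inclusion $\YY_\RR\subset\YY_{\RR'}$ is on-site and intertwines the shifts.

\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item[(a)] A product of a $T$-realizable and a $T'$-realizable operator is $(T+T')$-realizable.
\item[(b)] Make $\ZZ=\bigoplus_a\ZZ_a$ a space over $V$ in two ways, by placing $\ZZ_a$ at $v_a$ or at $w_a$. If $\dist(v_a,w_a)\le T$ for all $a$, then the identity map from the first space to the second is $T$-realizable.
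\item[(c)] If $M_j\colon\XX\to\XX$ is $T_j$-realizable with $T_j\le T$, and $\sum_j|c_j|\le1$, then the finite sum $\sum_jc_jM_j$ is $T$-realizable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), pass to a common register and concatenate. For (b) with $T=1$, take $\RR=\ZZ$ and put $K_0\xi=\ket{v_a,w_a}\otimes\xi$ and $K_1^\dagger\xi=\ket{w_a,v_a}\otimes\xi$ for $\xi\in\ZZ_a$. For larger $T$, move along shortest paths, wait at their ends, and use (a). For (c), waiting makes every $M_j$ $T$-realizable. The direct sum of the registers then realizes $\bigoplus_jM_j$. Precede this operator by the on-site contraction $\psi\mapsto(\sqrt{|c_j|}\,\psi)_j$, and follow it by the phases of the $c_j$ and the adjoint of that contraction.
\end{proof}

The next lemma is oblivious amplitude amplification~\cite{oaa,taylor}. It applies here because the reflection it needs is a coin.

\begin{lemma}\label{lem:amplify}
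Let $q$ be odd, let $U$ be a unitary on $\XX$, and let $M$ be $T$-realizable with $\|M-\sin(\frac\pi{2q})U\|\le\delta$. Then there are coins $C_0,\dots,C_{qT}$ of a flip-flop hyperwalk and an on-site isometry $J$ with
\[
\|C_{qT}S\cdots C_1SC_0J-JU\|\le c_q\sqrt\delta,
\]
where $c_q$ depends only on $q$.
\end{lemma}

\begin{proof}
Enlarge $\RR$ so that it contains $\XX$, and put $I\xi=\ket{v,v}\otimes\xi$ for $\xi\in\XX_v$. In Eq.~\eqref{eq:real} replace $K_0$ by $K_0I^\dagger$ and $K_T$ by $IK_T$, so that all $K_t$ act on $\YY_\RR$. Add $T+1$ qubits to the register, and replace $K_t$ by the coin
\[
\begin{pmatrix}K_t&(\1-K_tK_t^\dagger)^{1/2}\\(\1-K_t^\dagger K_t)^{1/2}&-K_t^\dagger\end{pmatrix},
\]
written in the basis of the $t$-th qubit. Call the resulting product $W$, and let $J=I\otimes\ket{0\dots0}$. Each qubit is acted on once, so $J^\dagger WJ=M$. The reflection $Q=2JJ^\dagger-\1$ is a coin. Hence
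\[
W'=(-WQW^\dagger Q)^{(q-1)/2}\,W
\]
is a product of coins and $qT$ shifts.

Suppose first that $\delta=0$, and put $\alpha=\pi/(2q)$. If $q=1$, then $J^\dagger WJ=U$ forces $WJ=JU$. Otherwise $K=(WJ-\sin\alpha\,JU)/\cos\alpha$ is an isometry with $J^\dagger K=0$. Let $B_\varphi=\sin\varphi\,JU+\cos\varphi\,K$. Then $WJ=B_\alpha$, $-QB_\varphi=B_{-\varphi}$, and
\[
WQW^\dagger B_{-\varphi}=2\cos(\alpha+\varphi)B_\alpha-B_{-\varphi}=B_{\varphi+2\alpha}.
\]
Therefore $W'J=B_{q\alpha}=JU$.

For general $\delta$, expand every $Q$ in $J^\dagger W'J$. Each remaining alternating product of $W$ and $W^\dagger$ reduces to $\1$, $W$ or $W^\dagger$. Thus $J^\dagger W'J$ is a noncommutative polynomial in $M$ and $M^\dagger$ that depends only on $q$. The computation above, applied to any unitary dilation of $\sin\alpha\,U$, shows that its value at $\sin\alpha\,U$ is $U$. A fixed polynomial is Lipschitz on contractions, so $\|J^\dagger W'J-U\|\le c_q'\delta$. For a unit vector $\psi$ this gives
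\[
\|W'J\psi-JU\psi\|^2=2-2\operatorname{Re}\langle U\psi|J^\dagger W'J\psi\rangle\le2c_q'\delta.\qedhere
\]
\end{proof}

We have two ways to realize a multiple of a local operator. The first is the usual encoding of a sparse matrix by a quantum walk~\cite{childs,berrychilds}.

\begin{lemma}\label{lem:degree}
If a contraction $A$ on $\XX$ has range $1$ and at most $d$ nonzero blocks in each row, then $A/\sqrt d$ is $1$-realizable.
\end{lemma}

\begin{proof}
For each pair $(w,v)$ with $A_{wv}\ne0$, place a copy of $\XX_w$ at $v$. The map $\psi\mapsto(A_{wv}\psi_v)_{w,v}$ is an on-site contraction, since $\sum_w\|A_{wv}\psi_v\|^2\le\|\psi_v\|^2$. Move the copy $(w,v)$ to $w$ by Lemma~\ref{lem:rules}(b). At $w$ apply the contraction $(\xi_{wv})_v\mapsto d^{-1/2}\sum_v\xi_{wv}$.
\end{proof}

The second way is the main step, and its loss does not depend on the graph. The walker chooses a centre in superposition, travels there, undergoes the operator there, and returns. The exponential weights are borrowed from low-diameter decompositions of graphs~\cite{linialsaks,mpx}, and conjugating by such weights is a device familiar from~\cite{combes}.

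\begin{lemma}\label{lem:log}
Let $r=\lceil\log_3n\rceil+1$. If a contraction $A$ on $\XX$ has range $h$, then $\frac{\sqrt8}3\,3^{-h}A$ is $(2r+h)$-realizable.
\end{lemma}

\begin{proof}
For $u,v\in V$ put
\[
\mu_u(v)=\frac{3^{-\dist(u,v)}}{\sum_{u'}3^{-\dist(u',v)}},
\]
and let $D_u$ multiply $\XX_v$ by $\sqrt{\mu_u(v)}$. Then $\sum_uD_u^2=\1$. If $\dist(v,w)\le h$, replacing $v$ by $w$ changes the numerator and the denominator by a factor of at most $3^h$ each. Hence $\sqrt{\mu_u(v)/\mu_u(w)}\le3^h$.

The operator $A_u=D_u^{-1}AD_u$ has range $h$. We claim that $\|A_u\|\le3^h$. For unit vectors $\phi,\psi$ consider
\[
f(z)=3^{-hz}\bra\phi D_u^{-z}AD_u^z\ket\psi.
\]
This is a finite linear combination of functions $\rho^z$ with $0<\rho\le1$, so it is analytic and bounded for $\operatorname{Re}z\ge0$. On the imaginary axis $D_u^z$ is unitary, so $|f|\le1$ there. The maximum principle for bounded analytic functions on a half-plane gives $|f(1)|\le1$, which is the claim.

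Let $P_u$ and $P_u'$ project onto the vertices within distance $r$ and $r+h$ of $u$, respectively, and put $N=\sum_uD_u^2P_u$. The denominator of $\mu_u(v)$ is at least $1$, so $N$ multiplies $\XX_v$ by
\[
1-\sum_{u:\,\dist(u,v)>r}\mu_u(v)\ \ge\ 1-n3^{-r-1}\ \ge\ \tfrac89.
\]
Since $D_uA_u=AD_u$, we have the exact identity
\begin{equation}\label{eq:identity}
A=\sum_uD_u\,A_u\,P_uD_uN^{-1}.
\end{equation}
Now compose the following five maps.
\begin{enumerate}
\item Send $\psi$ to $\frac{\sqrt8}3(P_uD_uN^{-1}\psi)_u\in\bigoplus_uP_u\XX$. The squared norm of the image is $\frac89\bra\psi N^{-1}\ket\psi\le\|\psi\|^2$, so this is an on-site contraction.
\item For each $u$, move the whole $u$-th summand to the vertex $u$. This takes $r$ steps.
\item At $u$, apply the contraction $3^{-h}A_u\colon P_u\XX\to P_u'\XX$. Both spaces are now placed at $u$, so this map is on-site.
\item Move each copy of $\XX_w$ inside $P_u'\XX$ from $u$ to $w$. This takes $r+h$ steps.
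\item Send $(\xi_u)_u$ to $\sum_uD_u\xi_u$. This is an on-site contraction because $\sum_uD_u^2=\1$.
\end{enumerate}
By Eq.~\eqref{eq:identity} the composition equals $\frac{\sqrt8}3\,3^{-h}A$, and Lemma~\ref{lem:rules} finishes the proof.
\end{proof}

To state the main theorem, put
\begin{equation}\label{eq:q}
\theta_d=\arcsin\frac1{\sqrt d},\qquad q(d)=\min\Bigl\{q\text{ odd}:q\ge\frac\pi{2\theta_d}\Bigr\}<\frac\pi2\sqrt d+2.
\end{equation}

\begin{theorem}\label{thm:main}
Every local walk $U_1,\dots,U_k$ of degree $d$ on a graph with $n$ vertices is a local instance of a flip-flop hyperwalk with slowdown
\[
T=\min\bigl\{q(d),\ 10\lceil\log_3n\rceil+15\bigr\}.
\]
The number of basis states is at most $k$ times a polynomial in $n$ and $\dim\XX$.
\end{theorem}

\begin{proof}
We have $\sin\frac\pi{2q(d)}\le\frac1{\sqrt d}$ and $\sin\frac\pi{10}=\frac{\sqrt5-1}4<\frac{\sqrt8}9$. By Lemmas~\ref{lem:degree} and~\ref{lem:log}, the operator $\sin(\frac\pi{2q(d)})U_j$ is $1$-realizable and $\sin(\frac\pi{10})U_j$ is $(2r+1)$-realizable. Note that $5(2r+1)=10\lceil\log_3n\rceil+15$. Apply Lemma~\ref{lem:amplify} with $\delta=0$ to the cheaper option, using one register for all $j$. This gives coins with
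\[
C_{j,T}S\cdots C_{j,1}SC_{j,0}\,J=JU_j,\qquad j=1,\dots,k,
\]
where $J$ does not depend on $j$.

It remains to remove the dependence on time. Read $j$ modulo $k$, and put $J_j=C_{j,T}^\dagger J$. Then
\begin{equation}\label{eq:merge}
(SC_{j,T-1})\cdots(SC_{j,1})(SC_{j,0}C_{j-1,T})\,J_{j-1}=J_jU_j.
\end{equation}
List the $kT$ coins in these products, in order of application, as $B_0,\dots,B_{kT-1}$. Add a counter modulo $kT$ to the register, and take the single coin $U^V=\sum_sB_s\otimes\ket{s+1}\bra s$. For $W=SU^V$, Eq.~\eqref{eq:merge} gives
\[
W^{Tt}(J_0\psi\otimes\ket0)=J_tU_t\cdots U_1\psi\otimes\ket{Tt}.
\]
Each $J_t$ is an on-site isometry, so Eq.~\eqref{eq:instance} follows.

The registers in Lemmas~\ref{lem:degree} and~\ref{lem:log} have dimension at most $n\dim\XX$. Lemma~\ref{lem:amplify} adds at most $2r+2=O(\log n)$ qubits, the counter contributes a factor $kT$, and there are at most $n^2$ pairs $\ket{v,w}$.
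\end{proof}

Because Lemma~\ref{lem:log} handles every range with the same $r$, it combines well with the truncated Taylor series method of~\cite{taylor}.

\begin{theorem}\label{thm:ham}
For $0<\varepsilon\le\frac12$, every H-local unitary is implemented with error $\varepsilon$ in $O(\log n+\log\frac1\varepsilon)$ steps of a generalized flip-flop hyperwalk.
\end{theorem}

\begin{proof}
Write the unitary as $e^{iA}$. The contraction $(A/\pi)^h$ has range $h$, so $M_h=\frac{\sqrt8}3(3\pi)^{-h}A^h$ is $(2r+h)$-realizable. The Taylor polynomial $E_m=\sum_{h\le m}(iA)^h/h!$ is a linear combination of $M_0,\dots,M_m$, and the moduli of its coefficients sum to at most $\frac3{\sqrt8}e^{3\pi}$. Fix an odd constant $q$ with $\frac3{\sqrt8}e^{3\pi}\sin\frac\pi{2q}\le1$. By Lemma~\ref{lem:rules}(c), $\sin(\frac\pi{2q})E_m$ is $(2r+m)$-realizable. For some $m=O(\log\frac1\varepsilon)$ we have $\|E_m-e^{iA}\|\le(\varepsilon/c_q)^2$. Apply Lemma~\ref{lem:amplify} and absorb the last coin into $J'$.
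\end{proof}

\begin{corollary}\label{cor:aa}
Give the walker a workspace that starts in a fixed state and is returned to it. Then every Z-local unitary is exactly a product of $O(\log n)$ C-local unitaries. Every H-local unitary is such a product up to error $n^{-c}$, for any constant $c$.
\end{corollary}

\begin{proof}
Embed $\YY_\RR$ into a space with the same large workspace at every vertex, and extend all operators by the identity. The coins and $S$ are C-local. The on-site isometry $J$ is performed, and later undone, by one on-site unitary.
\end{proof}

The model of~\cite{aa} allows an arbitrarily large workspace. Without one the exact statement is false: on the complete graph, a product of $T$ coinless C-local unitaries has $O(nT)$ real parameters, whereas a Z-local unitary has $n^2$.

\subsection{The slowdown is necessary}

A local unitary moves the walker by one edge at most, so distance alone gives no lower bound. We instead attach to each vertex $v$ a Hermitian operator $F_v$ on an auxiliary space $\Aux$. For any space $\XX$ over $V$ we write
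\[
F=\bigoplus_v\1_{\XX_v}\otimes F_v,
\]
and we extend all other operators by the identity on $\Aux$. On-site maps intertwine these operators $F$. If $F_v$ varies slowly, shifts almost commute with $F$. When the $F_v$ do not commute with one another, a local unitary can change $F$ much more. The argument is in the spirit of the adversary method~\cite{ambainis} and of Zalka's sharp bound for search~\cite{zalka}. Scalar weights depending on position were used for spatial search in~\cite{li}.

Let $\tau$ denote the normalized trace. The maximally entangled state $\Omega$ satisfies $\bra\Omega A\otimes B^{\mathsf T}\ket\Omega=\tau(AB)$. We also use that $(\sum_ja_j\beta_j)^2=(\sum_ja_j^2)\1$ for real $a_j$ and anticommuting Hermitian unitaries $\beta_j$.

\begin{lemma}\label{lem:cube}
Let $G$ be the hypercube $\mathbb F_2^d$, with standard basis $e_1,\dots,e_d$. Let $A_1,\dots,A_d$ be anticommuting Hermitian unitaries on $\XX$ with $A_j\XX_x=\XX_{x+e_j}$, and put $U=d^{-1/2}\sum_jA_j$. Let $W=W_T\cdots W_1$, $J$ and $J'$ be as in Definition~\ref{def:implement}, with $T\theta_d\le\pi/2$. Then $M=J'^\dagger WJ$ satisfies
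\[
|\tau(UM)|\le\sin(T\theta_d).
\]
\end{lemma}

\begin{proof}
Let $Z_j$ multiply $\XX_x$ by $(-1)^{x_j}$. It anticommutes with $A_j$ and commutes with the other $A_l$. Hence the $B_j=iZ_jA_j$ are anticommuting Hermitian unitaries, and $[B_j,Z_j]=-2iA_j$. On a copy $\Aux$ of $\XX$ define
\[
F_x=\frac1{\sqrt d}\sum_j(-1)^{x_j}B_j^{\mathsf T}.
\]
Then $F^2=\1$, and $\|F_x-F_y\|=2\sin\theta_d$ for $x\sim y$.

Every hyperedge has at most two vertices. On the space of a hyperedge $\{x,y\}$, the operator $F$ is within $\sin\theta_d$ of $\1\otimes\frac12(F_x+F_y)$, which commutes with the shift. Thus $\|[F,W_t]\|\le2\sin\theta_d$ for every step.

Let $\Pi_\pm$ be the eigenprojectors of $F$. For a unitary $R$ put
\[
a(R)=\arcsin\tfrac12\|[F,R]\|=\max_\pm\arcsin\|\Pi_\mp R\,\Pi_\pm\|.
\]
This is the largest spherical distance from $R\phi$ to the unit sphere of an eigenspace of $F$, over unit vectors $\phi$ in that eigenspace. Unitaries preserve spherical distance, so the triangle inequality gives $a(RR')\le a(R)+a(R')$. It follows that
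\[
\|[F,M]\|=\|J'^\dagger[F,W]J\|\le2\sin(T\theta_d).
\]
On the other hand,
\[
\bra\Omega[F,M]\ket\Omega=\frac1{\sqrt d}\sum_j\tau([Z_j,M]B_j)=\frac1{\sqrt d}\sum_j\tau(M[B_j,Z_j])=-2i\,\tau(MU).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
For every $d$ there is a local walk $U$ of degree $d$ such that any implementation of $U$ with error $\varepsilon\le1$ takes
\begin{equation}\label{eq:lower}
T\ge\frac{\arcsin(1-\varepsilon^2/2)}{\theta_d}
\end{equation}
steps. In particular $T\ge\sqrt d/3$, and $T\ge q(d)-1$ if $\varepsilon=0$. The walk can be chosen in either of two ways:
\begin{enumerate}
\item[(a)] coinless, on the hypercube $\mathbb F_2^d$;
\item[(b)] on a $d$-regular graph with at most $(2d)^b$ vertices, where $b=\lceil\frac\pi4\sqrt d\rceil+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $T\theta_d\le\pi/2$. In both cases $U$ will be Hermitian, so with $M=J'^\dagger WJ$ we have
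\[
2-2\operatorname{Re}\tau(UM)=\tau\bigl((WJ-J'U)^\dagger(WJ-J'U)\bigr)\le\varepsilon^2.
\]
Thus Eq.~\eqref{eq:lower} follows once $|\tau(UM)|\le\sin(T\theta_d)$. The two particular bounds then follow from $\theta_d\le\pi/(2\sqrt d)$ and from Eq.~\eqref{eq:q}.

(a) Apply Lemma~\ref{lem:cube} to $A_j=\sigma_z^{\otimes(j-1)}\otimes\sigma_x\otimes\1^{\otimes(d-j)}$. Here $\sqrt d\,U$ is the signed adjacency matrix used by Huang~\cite{huang}.

(b) We fold the hypercube along a BCH code~\cite{codes}. Let $m=\lceil\log_2(d+1)\rceil$, choose distinct nonzero $a_1,\dots,a_d\in\mathbb F_{2^m}$, and put
\[
s_j=(a_j,a_j^3,\dots,a_j^{2b-1}).
\]
No nonempty set of at most $2b$ of these vectors sums to zero. Indeed, by squaring, the power sums of orders $1,\dots,2b$ of the corresponding $a_j$ would all vanish, contradicting the invertibility of a Vandermonde matrix.

Let $G$ be the Cayley graph of the additive group $\Gamma$ generated by the $s_j$. It is $d$-regular and has at most $2^{mb}\le(2d)^b$ vertices. It has no triangles, since $b\ge2$. Take anticommuting Hermitian unitaries $\beta_1,\dots,\beta_d$ and put
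\[
U=\frac1{\sqrt d}\sum_j\sum_{v\in\Gamma}\ket{v+s_j}\bra v\otimes\beta_j.
\]

The homomorphism $p\colon\mathbb F_2^d\to\Gamma$ with $p(e_j)=s_j$ is a covering of graphs. All hyperedges of an implementation are edges or vertices of $G$, so the implementation lifts to the hypercube. Namely, each vertex and each edge receives the hyperedges, and the blocks of the coins, shifts, $J$ and $J'$, that belong to its image. Let $\widetilde M$ be the operator obtained from the lifted implementation, and let $\widetilde U$ be the lift of $U$. Lemma~\ref{lem:cube} applies to them.

The block $M_{v+s_j,v}$ is a sum over paths from $v$ to $v+s_j$ with $T$ steps, pauses allowed. Such a path yields a relation among at most $T+1\le2b$ generators, which must be trivial modulo $2$. Its lift starting at $x\in p^{-1}(v)$ therefore ends at $x+e_j$. Conversely, every path from $x$ to $x+e_j$ is such a lift. Hence $\widetilde M_{x+e_j,x}=M_{p(x)+s_j,p(x)}$. Only these blocks enter the two traces, and all fibres of $p$ have the same size. So $\tau(UM)=\tau(\widetilde U\widetilde M)$, and the required bound follows.
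\end{proof}

\begin{corollary}\label{cor:tight}
Let $T(n,d)$ be the largest slowdown required by a local walk of degree at most $d$ on a graph with at most $n$ vertices. For an absolute constant $c>0$ and all large $n$,
\[
c\,\min\Bigl\{\sqrt d,\frac{\log n}{\log\log n}\Bigr\}\le T(n,d)\le\min\bigl\{q(d),10\lceil\log_3n\rceil+15\bigr\}.
\]
If $n\ge(2d)^{\lceil\pi\sqrt d/4\rceil+1}$, then $T(n,d)$ equals $q(d)$ or $q(d)-1$.
\end{corollary}

\begin{proof}
The upper bound and the last claim follow from Theorems~\ref{thm:main} and~\ref{thm:lower}(b). For the lower bound apply Theorem~\ref{thm:lower}(b) with degree $\min\{d,\lfloor c'(\log n/\log\log n)^2\rfloor\}$. For a small constant $c'$ the graph has at most $n$ vertices.
\end{proof}

The walk in Theorem~\ref{thm:lower}(b) has a large internal space. Our last result shows that the bound $\Omega(\log n/\log\log n)$ also holds for coinless walks, where $n$ counts all basis states. We use the finite propagation speed of the Dirac operator~\cite{chernoff}: if $L=-i\sum_j\beta_j\partial_j$ on a flat torus, with anticommuting Hermitian unitaries $\beta_j$, then $e^{-isL}\psi$ is supported within Euclidean distance $|s|$ of the support of $\psi$.

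\begin{theorem}\label{thm:coinless}
For every $D\ge1$ there is a coinless local walk on at most $2^{D+1}(11D)^{2D}$ vertices, any implementation of which with error $\varepsilon\le1/20$ takes at least $D/50-1$ steps.
\end{theorem}

\begin{proof}
Put $\ell=\sqrt{3D}$. Let $L$ be the Dirac operator on $(\mathbb R/2\pi\ell\mathbb Z)^D$, with the $\beta_j$ acting on $\C^{2^D}$. On a second copy $\Aux$ of $\C^{2^D}$ define
\[
F(x)=\ell\sum_j\sin(x_j/\ell)\,\beta_j^{\mathsf T}.
\]
Then $\|F(x)-F(y)\|\le|x-y|$ and $\|F(x)\|\le\sqrt3D$. The commutator
\[
\Lambda=i[L,F]=\sum_j\cos(x_j/\ell)\,\beta_j\otimes\beta_j^{\mathsf T}
\]
has norm at most $D$.

Let $f$ be the unit vector proportional to $\prod_j(1+\cos(x_j/\ell))$, and put $\psi_s=e^{-isL}(f\otimes\Omega)$. Over a period, the functions $(1+\cos)^2$, $(1+\cos)^2\cos$ and $\sin^2$ have means $\frac32$, $1$ and $\frac12$. Therefore
\[
\bra{\psi_0}\Lambda\ket{\psi_0}=\frac{2D}3,\qquad\|L\psi_0\|^2=\|\nabla f\|^2=\frac D{3\ell^2}=\frac19.
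\]
Hence $\|\psi_s-\psi_0\|\le s/3$, and
\begin{equation}\label{eq:drift}
\bra{\psi_1}F\ket{\psi_1}-\bra{\psi_0}F\ket{\psi_0}=\int_0^1\bra{\psi_s}\Lambda\ket{\psi_s}\,ds\ge\int_0^1\frac{2D}3(1-s)\,ds=\frac D3.
\end{equation}

We now extract a finite walk. Cut the torus into $m=(11D)^D$ equal cubes, each of diameter $2\pi\sqrt3/11<1$. Label them by their centres $c$, and let $P_c$ restrict a function to the cube $c$. Define
\[
\XX'_c=(P_cf)\otimes\C^{2^D},\qquad\XX'=\bigoplus_c\XX'_c,\qquad\XX''_c=P_ce^{-iL}\XX',\qquad\XX''=\bigoplus_c\XX''_c.
\]
The restriction $A\colon\XX'\to\XX''$ of $e^{-iL}$ is an isometry, and its blocks vanish between centres more than $2$ apart. On the external direct sum $\XX'\oplus\XX''$, the operator
\[
U=\begin{pmatrix}0&A^\dagger\\A&\1-AA^\dagger\end{pmatrix}
\]
is a Hermitian unitary whose blocks vanish between centres more than $4$ apart. Choose orthonormal bases of all $\XX'_c$ and $\XX''_c$. Take the basis vectors as the vertices of $G$, and join two of them when their centres are at most $4$ apart. Then $U$ is a coinless local walk on a connected graph with at most $2^D(m+m^2)\le2^{D+1}m^2$ vertices.

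Attach $F(c)$ to each vertex with centre $c$, and call the resulting operator $\widehat F$. Replacing $F$ by $\widehat F$ changes each expectation in Eq.~\eqref{eq:drift} by at most $\frac12$. Since $U$ maps $\psi_0\in\XX'\otimes\Aux$ to $\psi_1\in\XX''\otimes\Aux$, we obtain $\|[\widehat F,U]\|\ge D/3-1$.

On any clique of $G$, all the operators $F(c)$ are within $4$ of one of them. So each hyperwalk step satisfies $\|[\widehat F,W_t]\|\le8$. An implementation in $T$ steps therefore gives
\[
\frac D3-1\le\|[\widehat F,U]\|\le8T+2\varepsilon\|\widehat F\|\le8T+\frac{\sqrt3}{10}D.
\]
Since $\frac13-\frac{\sqrt3}{10}>\frac8{50}$, the theorem follows.
\end{proof}

These lower bounds carry over to products of C-local unitaries with the loss of a factor $2$. A C-local unitary is $2$-realizable, since each block can be gathered at one vertex, transformed there and sent back. The dilation in the proof of Lemma~\ref{lem:amplify} then turns a product of $T$ such unitaries into an implementation in $2T$ steps with the same error. Moreover, all our examples are Hermitian, so $U=e^{i\pi(\1-U)/2}$ is H-local as well as Z-local. Both parts of Corollary~\ref{cor:aa} are thus optimal up to a factor $O(\log\log n)$.

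\section{Conclusions}\label{sec:conc}

The hyperwalk model contains every local walk, and it does so exactly, without dependence on time and without leaving the underlying graph. A staggered walk needs no slowdown. A general local walk of degree $d$ needs about $\frac\pi2\sqrt d$ steps in the worst case, a number we determined up to one step, and it never needs more than $O(\log n)$. The same construction shows that, given a workspace, the three locality criteria of Aaronson and Ambainis agree up to a logarithmic overhead. The lower bounds show that no constant overhead suffices.

We have not closed the gap in terms of $n$ alone. The worst-case slowdown lies between $\Omega(\log n/\log\log n)$ and $O(\log n)$, and its exact order remains open. We also made no attempt to minimize the number of basis states in Theorem~\ref{thm:main}.

\end{document}
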